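\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\aut#1{\mathrm{Aut}(#1)}
\def\mlt#1{\mathrm{Mlt}(#1)}
\def\inn#1{\mathrm{Inn}(#1)}
\def\End{\mathrm{End}}

\begin{document}

\title[Finite automorphic loops]{A decomposition theorem for finite automorphic loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce fractional loops, a family of automorphic loops given by one formula over a commutative ring. We prove that the finite automorphic loops are precisely the homomorphic images of subloops of direct products of a finite group, a fractional loop and a finite centrally nilpotent automorphic loop. For loops with trivial center the last factor is not needed.

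We also prove Sylow's theorems for every finite automorphic loop and every prime. We classify the automorphic loops of odd order $pq$ and the centerless automorphic loops of order $p^3$, and we determine the orders of non-associative automorphic loops.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a loop with neutral element $1$ and translations $yR_x=yx$, $yL_x=xy$. The translations generate the \emph{multiplication group} $\mlt Q$. The stabilizer of $1$ in this group is the \emph{inner mapping group} $\inn Q$, which is generated by the mappings
\[
 T_x=R_xL_x^{-1},\qquad L_{x,y}=L_xL_yL_{yx}^{-1},\qquad R_{x,y}=R_xR_yR_{xy}^{-1}.
\]
We call $Q$ \emph{automorphic} if $\inn Q\le\aut Q$. Two subloops are \emph{conjugate} if an inner mapping takes one to the other, and a subloop is \emph{normal} if it is its only conjugate. The \emph{center} $Z(Q)$ is the set of fixed points of $\inn Q$, and $Q$ is \emph{centrally nilpotent} if factoring out centers repeatedly leads to the trivial loop. A \emph{section} of $Q$ is a homomorphic image of a subloop of $Q$. Our general reference is \cite{Br}. All loops and rings in this paper are finite.

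Let $A$ be a commutative ring with identity, let $a$, $b\in A$, and put
\[
 x\oplus y=\frac{x+y+axy}{1+bxy}.
\]
A set $X\subseteq A$ containing $0$ is \emph{admissible} if, for all $x$, $y\in X$, the elements $1+ax$ and $1+bxy$ are units, and $x\oplus y$ and $-x/(1+ax)$ lie in $X$. Given such a set and a finite $A$-module $M$, the \emph{fractional loop} $X\ltimes M$ is the set $X\times M$ with multiplication
\begin{equation}\label{Eq:Fractional}
 (x,u)(y,v)=\left(\frac{x+y+axy}{1+bxy},\ \frac{u+v+ayu}{1+bxy}\right).
\end{equation}

\subsection{Finite automorphic loops}

The study of automorphic loops goes back to Bruck and Paige \cite{BP}. Johnson, Kinyon, Nagy and Vojt\v{e}chovsk\'y \cite{JKNV} asked whether a finite simple automorphic loop can be non-associative, and ruled this out below order $2500$. It was ruled out for commutative loops and $2$-loops in \cite{GKN} and for loops of odd order in \cite{KKPV}. Recently Yi \cite{Yi} proved that every finite simple automorphic loop is a group, and deduced the theorems of Lagrange and Cauchy.

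The composition factors of a finite automorphic loop are therefore groups, and all non-associativity comes from the way in which they are put together. Our main result describes how this can happen.

\begin{theorem}\label{Th:Main}
A finite loop is automorphic if and only if it is a section of $G\times P\times S$, where $G$ is a finite group, $P$ is a fractional loop, and $S$ is a finite centrally nilpotent automorphic loop.

A finite loop with trivial center is automorphic if and only if it is a section of $G\times P$, with $G$ and $P$ as above.
\end{theorem}

The second statement describes the centerless automorphic loops entirely in terms of groups and commutative rings. None of the three factors in the first statement can be omitted (Remark \ref{Rm:Sharp}). For the loops that correspond to primitive groups, no sections are needed:

\begin{theorem}\label{Th:Primitive}
Suppose that a finite automorphic loop $Q$ has a maximal subloop containing no nontrivial normal subloop of $Q$. Then $Q$ is a group or a fractional loop $X\ltimes F$ over a field $F$.
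\end{theorem}

Several constructions in the literature are instances of \eqref{Eq:Fractional}, up to a change of coordinates. The case $a=0$ is essentially Dr\'apal's construction of commutative loops \cite{Dr}. The case $a=-2$, $X=\{0,1\}$ gives the dihedral automorphic loops of \cite{KKPV}. The case $a=2$, $b=-1$ gives the loops of Grishkov, Rasskazova and Vojt\v{e}chovsk\'y \cite{GRV}.

Along with the existence of simple loops, Nagy \cite{Na} named the Sylow theorems as the main open problem on finite automorphic loops; see also \cite{KKPV} and \cite[\S 8]{Yi}. Greer \cite{Gr} found Sylow and Hall subloops in the commutative case. We prove:

\begin{theorem}\label{Th:Sylow}
Let $Q$ be a finite automorphic loop, $p$ a prime, and $p^k$ the largest power of $p$ dividing $|Q|$. Every subloop of $p$-power order lies in a subloop of order $p^k$. The subloops of order $p^k$ are conjugate, and their number divides $|Q|$ and is congruent to $\pm1$ modulo $p$.
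\end{theorem}

The minus sign does occur: a non-associative automorphic loop of order $15$ has five subloops of order $3$. Theorem \ref{Th:Pi} extends the result to arbitrary sets of primes.

Our last theorem concerns small orders. Parts (i) and (ii) address classification problems raised in \cite{Vo} and \cite{GRV}.

\begin{theorem}\label{Th:Orders}
\begin{enumerate}
\item[(i)] Let $p>q$ be odd primes. Up to isomorphism, there are $(p-q+4)/2$ automorphic loops of order $pq$ if $q$ divides $p^2-1$, and only the cyclic group otherwise.
\item[(ii)] Up to isomorphism, there are $(p+1)/2$ automorphic loops of order $p^3$ with trivial center for an odd prime $p$, and one for $p=2$. They are the loops found in \cite{GRV}.
\item[(iii)] Every automorphic loop of order $n$ is a group if and only if $n$ is cube-free and coprime to $r^2-1$ for every prime power $r>1$ dividing $n$.
\end{enumerate}
\end{theorem}

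The proofs use Yi's theorem. They use neither computer calculations nor the classification of finite simple groups.

\subsection{Open problems}

Theorem \ref{Th:Main} says nothing about the factor $S$, which can be, for instance, any finite commutative Moufang loop.

\begin{problem}
Describe the finite centrally nilpotent automorphic loops.
\end{problem}

\begin{problem}
Does every finite automorphic loop have a finite basis of identities?
\end{problem}

\subsection{Summary of content}

In \S\ref{Sc:Fractional} we collect known facts and show that fractional loops are automorphic. In \S\ref{Sc:Middle} we derive identities for the action of inner mappings on a normal subloop contained in the middle nucleus, and we show that they force the formula \eqref{Eq:Fractional}. The next two sections prepare the ground for applying this: \S\ref{Sc:Minimal} treats minimal normal subloops and \S\ref{Sc:Residual} the nilpotent residual. Theorems \ref{Th:Main} and \ref{Th:Primitive} are proved in \S\ref{Sc:Decomposition}, Theorem \ref{Th:Sylow} in \S\ref{Sc:Sylow}, and Theorem \ref{Th:Orders} in \S\ref{Sc:Orders}.

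\section{Automorphic loops and fractional loops}\label{Sc:Fractional}

From now on $Q$ is a finite automorphic loop and $H=\inn Q$. We write $Q'$ for the smallest normal subloop whose quotient is an abelian group, and $N_\mu(Q)$ for the middle nucleus, that is, the set of all $c$ with $(xc)y=x(cy)$ for all $x$, $y$. We use the following known facts.
\begin{enumerate}
\item[(P1)] $Q$ is power-associative and flexible, and the translations $L_{x^i}$, $R_{x^j}$ commute with one another \cite{BP}.
\item[(P2)] We have $(xy)^{-1}=y^{-1}x^{-1}$ and $R_{x,y}=L_{x^{-1},y^{-1}}$, so $H$ is generated by the mappings $T_x$ and $L_{x,y}$. Any loop in which all $T_x$ and $L_{x,y}$ are automorphisms is automorphic \cite[\S 7]{JKNV}.
\item[(P3)] The left and right nuclei coincide and lie in $N_\mu(Q)$, and the nuclei are normal \cite[\S 2]{KKPV}. A subloop of the left nucleus is called \emph{nuclear}.
\item[(P4)] A minimal normal subloop of $Q$ is a direct power of a simple loop \cite[\S 7]{KKPV}, and hence of a simple group \cite[Theorem 1.1]{Yi}.
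\end{enumerate}
Standard results on finite groups can be found in \cite{Is}.

An automorphism $h$ satisfies $L_x^h=L_{xh}$ and $R_x^h=R_{xh}$, and its fixed points form a subloop. A characteristic subloop of a normal subloop of $Q$ is normal in $Q$. Every inner mapping of a section of $Q$ is induced by an inner mapping of $Q$.

Let $\Lambda_x$ be the group generated by $T_x$ and all $L_{x^i,x^j}$. It fixes $x$ and commutes with every automorphism fixing $x$. By flexibility $L_{y,x}$ fixes $x$, so
\begin{equation}\label{Eq:Key}
 L_{y\zeta,x}=L_{y,x}\qquad\text{for all }\zeta\in\Lambda_x.
\end{equation}

Write $c\perp x$ if $L_{c,x}=1$, that is, if $(xc)y=x(cy)$ for all $y$. This says that $c$ is fixed by all $R_yL_xR_y^{-1}L_x^{-1}$, and also that $x$ is fixed by all $R_{c,y}$. Hence $\{c;\;c\perp x\}$ and $\{x;\;c\perp x\}$ are subloops. By (P2), it follows that $c\perp x$ if and only if $R_{c,x}=1$, if and only if every $L_{c,y}$ fixes $x$.

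We turn to fractional loops. Put $\mu_{x,y}=1+bxy$ and $B=A[\omega]/(\omega^2-a\omega-b)$. Then
\[
 (1+x\omega)(1+y\omega)=\mu_{x,y}\,\bigl(1+(x\oplus y)\omega\bigr).
\]
Hence $x\mapsto[1+x\omega]$ identifies an admissible set $(X,\oplus)$ with a subgroup of the abelian group $\Gamma=B^*/A^*$. We also have
\begin{equation}\label{Eq:Mu}
\begin{aligned}
 \mu_{y,x}\,\mu_{z,y\oplus x}&=\mu_{z,y}\,\mu_{z\oplus y,x},\\
 (1+a(x\oplus y))\,\mu_{x,y}&=(1+ax)(1+ay)+bxy.
\end{aligned}
\end{equation}

\begin{proposition}\label{Pr:Fractional}
Every fractional loop is an automorphic loop.
\end{proposition}
\begin{proof}
Since $(X,\oplus)$ is a group and $1+ay$, $\mu_{x,y}$ are units, \eqref{Eq:Fractional} defines a loop. Its two coordinates obey the same linear rule, so $(x,u)\mapsto(x,ru+xw)$ is an automorphism for every $r\in A^*$ and $w\in M$. Using \eqref{Eq:Mu}, we find
\begin{align*}
 (x,u)T_{(y,v)}&=(x,\,(1+ay)u-axv),\\
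 (x,u)L_{(y,v),(z,w)}&=(x,\,(u+bxyw)/\mu_{z,y}).
\end{align*}
Both mappings have the above form, and (P2) applies.
\end{proof}

\begin{remark}\label{Rm:Field}
Let $A=F$ be a field and $b\ne0$. Then $\omega$ is a unit, and every element of $\Gamma$ other than $[\omega]$ has the form $[1+x\omega]$. So the admissible sets correspond to the subgroups of $\Gamma$ that do not contain $[\omega]$. The algebra $B$ is $F\times F$, a quadratic field extension of $F$, or $F[\eta]$ with $\eta^2=0$. Accordingly, $\Gamma$ is cyclic of order $|F|-1$, cyclic of order $|F|+1$, or isomorphic to $(F,+)$. Any unit of $B$ outside $F$ can serve as $\omega$, and replacing $\omega$ by a scalar multiple does not change the loop. If $X\ne\{0\}$, then $X\ltimes F$ is not associative.
\end{remark}

\section{Normal subloops in the middle nucleus}\label{Sc:Middle}

In this section $E$ is a normal subloop of $Q$ contained in $N_\mu(Q)$. It is a group, possibly non-abelian. Put
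\[
 t_x=T_x|_E,\qquad m_{x,y}=L_{y,x}^{-1}|_E .
\]
These automorphisms generate the group induced by $H$ on $E$. For $e$, $f\in E$ we have $e(yf)=e(ft_y^{-1}\cdot y)=(e\cdot ft_y^{-1})y=y(et_y\cdot f)$, and therefore
\begin{equation}\label{Eq:Product}
 (xe)(yf)=(xy)\cdot(et_y\cdot f)m_{x,y}^{-1}.
\end{equation}
(For commutative automorphic loops, extensions of this kind were studied in \cite{HJ}.) A map $d:Q\to E$ is a \emph{derivation} if $x\mapsto x\cdot d(x)$ is an endomorphism. By \eqref{Eq:Product}, this means that
\[
 d(xy)m_{x,y}=d(x)t_y\cdot d(y).
\]

\begin{lemma}\label{Lm:Basic}
Let $e\nu_{x,y}=em_{x,y}\cdot e^{-1}$ for $e\in E$.
\begin{enumerate}
\item[(i)] $m_{x,y}=m_{y,x}$, and $m_{x,y}=1$ if $x$ or $y$ lies in $E$.
\item[(ii)] $\nu_{x,y}$ is a homomorphism $E\to Z(E)$, and $x\mapsto e\nu_{x,y}$ is a derivation. Moreover, $xR_{y,e}=x\cdot e\nu_{x,y}t_y^{-1}$.
\item[(iii)] $xT_e=x\cdot d_e(x)$, where $d_e(x)=(et_x)^{-1}e$ is a derivation. Moreover, $et_{xy}m_{x,y}=et_xt_y\cdot e\nu_{x,y}$.
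\end{enumerate}
\end{lemma}
\begin{proof}
(i) Expanding both sides of $(xe)y=y(xT_y\cdot et_y)$ gives $m_{x,y}=m_{y,xT_y}$, which equals $m_{y,x}$ by \eqref{Eq:Key}. If $y\in E$ then $L_{y,x}=1$.

(ii) Write $xR_{y,e}=x\cdot d(x)$, so that $d$ is a derivation. The equation $(x\,d(x))(ye)=(xy)e$ and \eqref{Eq:Product} give $d(x)=e\nu_{x,y}t_y^{-1}$. By (i), $d$ is trivial on $E$. Hence $d(xf)=d(x)t_f$ and $d(fx)=d(x)$ for $f\in E$. Since $xE=Ex$, we get $d(x)\in Z(E)$. Thus $\nu_{x,y}$ has central values, and so it is a homomorphism. Finally, $L_{x,y}$ fixes $y$, so $m_{x,y}$ commutes with $t_y$ and $d(x)=(et_y^{-1})\nu_{x,y}$. As $e$ is arbitrary, (ii) follows.

(iii) The formula for $T_e$ follows from \eqref{Eq:Product}. The derivation rule for $d_e$ reads $(et_{xy}m_{x,y})^{-1}\cdot em_{x,y}=(et_xt_y)^{-1}e$, which is the last claim.
\end{proof}

\begin{lemma}\label{Lm:Derivation}
Every derivation $d$ satisfies
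\begin{align}
 d(y)t_{xT_y}\cdot d(xT_y)&=d(x)t_y\cdot d(y),\label{Eq:DT}\\
 d(xL_{y,z})m_{z,y}&=d(z)\nu_{y,x}\cdot d(x).\label{Eq:DL}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{Eq:DT}, apply $d$ to $y\cdot xT_y=xy$ and use $m_{y,xT_y}=m_{x,y}$.

Let $h=L_{y,z}$ and $m=m_{z,y}=h^{-1}|_E$, so that $z(yx)=(zy)(xh)$ and $t_{xh}m=mt_x$. Expanding $z(y(xe))=(zy)(xh\cdot eh)$ gives $m_{z,yx}m_{y,x}=m_{zy,xh}m$. Apply these equal mappings to $d(z\cdot yx)=d(zy\cdot xh)$. The result is
\[
 d(z)t_{yx}m_{y,x}\cdot d(y)t_x\cdot d(x)=d(z)t_yt_x\cdot d(y)t_x\cdot d(xh)m .
\]
Now Lemma \ref{Lm:Basic}(iii) yields \eqref{Eq:DL}.
\end{proof}

We write $Z(E)$ additively, so homomorphisms $E\to Z(E)$ can be added. Put $\tau_x=t_x-1$. Thus for such a homomorphism $\nu$ we have $\tau_x\nu=t_x\nu-\nu$ and $\nu\tau_x=\nu t_x-\nu$.

\begin{lemma}\label{Lm:Identities}
For all $x$, $y$, $z$, $w\in Q$ and $m=m_{z,y}$,
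\begin{align}
 \nu_{z,y}\tau_x&=\tau_z\nu_{y,x},\label{Eq:I1}\\
 \nu_{z,y}\nu_{z,x}&=\nu_{z,z}\nu_{x,y},\label{Eq:I2}\\
 m\nu_{x,w}m&=\nu_{x,w}+\nu_{x,z}\nu_{y,w}+\nu_{z,w}\nu_{y,x}m.\label{Eq:I3}
\end{align}
The mapping in \eqref{Eq:I1} is symmetric in $x$, $y$, $z$. Each $\nu_{w,w}$ commutes with the action of $H$.
\end{lemma}
\begin{proof}
Let $h=L_{y,z}$. Then $d_e(xh)m=d_{em}(x)$. Since $em=ce$ with $c=e\nu_{z,y}$ central, $d_{em}(x)=(-c\tau_x)\cdot d_e(x)$. Comparing with \eqref{Eq:DL} for $d=d_e$ gives \eqref{Eq:I1}. Its left side is symmetric in $y$, $z$ and its right side in $x$, $y$, so it is fully symmetric. In particular, every $t_x$ commutes with every $\nu_{y,z}$.

Conjugation by $h$, and \eqref{Eq:DL} for the derivations $x\mapsto e\nu_{x,w}$, give
\begin{equation}\label{Eq:Aux}
 \nu_{xh,wh}m=m\nu_{x,w},\qquad \nu_{xh,w}m=\nu_{x,w}+\nu_{z,w}\nu_{y,x}.
\end{equation}
Take $w=z$, which is fixed by $h$. Then $m\nu_{x,z}=\nu_{x,z}+\nu_{z,z}\nu_{y,x}$, and this is \eqref{Eq:I2}. By \eqref{Eq:I2}, $m$ commutes with $\nu_{z,w}$, so $\nu_{z,wh}=\nu_{zh,wh}=\nu_{z,w}$. Replacing $w$ by $wh$ in the second equation of \eqref{Eq:Aux} therefore gives $m\nu_{x,w}=\nu_{wh,x}+\nu_{z,w}\nu_{y,x}$. Multiply by $m$ on the right and use \eqref{Eq:Aux} once more to obtain \eqref{Eq:I3}.

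For $x=w$, \eqref{Eq:I2} turns \eqref{Eq:I3} into
\[
 m\nu_{w,w}m=\nu_{w,w}(1+\nu_{z,y}+\nu_{z,y}m)=\nu_{w,w}m^2 .
\]
So $\nu_{w,w}$ commutes with $m$ as well.
\end{proof}

\begin{lemma}\label{Lm:Sandwich}
If $E$ is an abelian minimal normal subloop and $\nu_{w,w}=0$ for all $w$, then $\nu_{x,w}=0$ for all $x$, $w$.
\end{lemma}
\begin{proof}
Let $E$ be a $p$-group, and let $\alpha=\nu_{x,w}$ and $\gamma=\nu_{z,y}$. By \eqref{Eq:I2}, the product of two mappings $\nu$ with a common index is zero. So $\alpha^2=\gamma^2=0$, and multiplying \eqref{Eq:I3} by $\alpha$ on the left gives $\alpha\gamma\alpha=0$. By symmetry, $\gamma\alpha\gamma=0$. Hence $1+\alpha$ and $1+\gamma$ generate a $p$-group. Every conjugate of $m_{x,w}$ in $H|_E$ has the form $m_{z,y}$, so the Baer--Suzuki theorem gives $m_{x,w}\in O_p(H|_E)$. This group is trivial because $H$ is irreducible on $E$.
\end{proof}

Call a normal subloop $E$ of $Q$ \emph{$Q$-perfect} if every homomorphism from $E$ to an abelian group that is constant on $H$-orbits is trivial. Equivalently, there is no normal subloop $E_0<E$ of $Q$ with $E/E_0\le Z(Q/E_0)$. The next result is the source of the formula \eqref{Eq:Fractional}.

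\begin{proposition}\label{Pr:Linear}
Let $E\le N_\mu(Q)$ be $Q$-perfect, and let $I\le Z(E)$ be generated by all the images $E\nu_{x,y}$. There are a commutative subring $A$ of $\End(I)$, elements $a$, $b\in A$, a map $\xi:Q\to A$, and a homomorphism $\beta:E\to I$ commuting with $H$, such that
\[
 t_x|_I=1+a\xi_x,\qquad \nu_{x,y}=\beta\xi_x\xi_y,\qquad \beta|_I=b.
\]
The image $X$ of $\xi$ is admissible, and $\xi_{xy}=\xi_x\oplus\xi_y$.
\end{proposition}
\begin{proof}
The subgroup $I$ is $H$-invariant. By \eqref{Eq:I1}, $\nu_{z,y}\tau_x\tau_w=\tau_z\nu_{y,x}\tau_w$ is symmetric in $x$, $w$, so the $\tau_x$ commute with one another on $I$. By Lemma \ref{Lm:Identities}, the restrictions to $I$ of all $\tau_w$ and $\nu_{w,w}$ therefore generate a commutative ring $A_0$ that commutes with $H$. Write $A_0$ as a product of local rings. This gives an $H$-invariant decomposition $I=\bigoplus I_j$, with projections $\pi_j$, such that each element of $A_0$ is invertible or nilpotent on each $I_j\ne0$.

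We claim that some $\tau_w$ or $\nu_{w,w}$ is invertible on $I_j$. Otherwise all of them vanish on an irreducible quotient $Y$ of the $H$-module $I_j$. Let $\pi:I\to Y$ be the quotient map. By Lemma \ref{Lm:Sandwich} applied to $Q/\ker\pi$, the group $H$ acts trivially on $Y$. Then $\tau_z\nu_{y,x}\pi=\nu_{z,y}\tau_x\pi=0$ and $\nu_{z,w}\nu_{y,x}\pi=0$. So $\nu_{y,x}\pi:E\to Y$ is constant on $H$-orbits, and hence trivial. By the definition of $I$ this forces $Y=0$, a contradiction.

We now define the data on $I_j$.

\emph{Case 1: $\tau_w$ is invertible on $I_j$.} By Lemma \ref{Lm:Identities}, $\nu_{x,y}\tau_w^2=\nu_{w,w}\tau_x\tau_y$. Take $\xi_x=\tau_x|_{I_j}$, $a=1$ and $\beta_j=\nu_{w,w}\pi_j\xi_w^{-2}$.

\emph{Case 2: $c=\nu_{w,w}|_{I_j}$ is invertible.} By Lemma \ref{Lm:Identities},
\[
 \nu_{x,y}\nu_{w,w}=\nu_{w,w}\nu_{x,y}=\nu_{w,x}\nu_{w,y},\qquad \nu_{w,w}\tau_x=\nu_{w,x}\tau_w .
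\]
Take $\xi_x=\nu_{w,x}|_{I_j}$, $a=\tau_wc^{-1}$ and $\beta_j=\nu_{w,w}\pi_jc^{-2}$.

In both cases $A_0$ and the $\xi_x$ generate a commutative ring $A_j\le\End(I_j)$. It contains $a$ and $b=\beta_j|_{I_j}$. We have $\tau_x=a\xi_x$ on $I_j$ and $\nu_{x,y}\pi_j=\beta_j\xi_x\xi_y$. The map $\beta_j$ commutes with $H$ and vanishes on the other summands. Let $A=\prod A_j$ and $\beta=\sum\beta_j$, and assemble $a$, $b$, $\xi$ componentwise.

By Lemma \ref{Lm:Basic}, $x\mapsto u\xi_x$ is a derivation for every $u\in I$. This says that $\xi_{xy}(1+b\xi_x\xi_y)=\xi_x(1+a\xi_y)+\xi_y$. The elements $1+a\xi_x=t_x|_I$ and $1+b\xi_x\xi_y=m_{x,y}|_I$ are invertible, and hence units of the finite ring $A$. So $\xi_{xy}=\xi_x\oplus\xi_y$. Since $\xi_1=0$, it follows that $\xi_{x^{-1}}=-\xi_x/(1+a\xi_x)$.
\end{proof}

\begin{corollary}\label{Cr:Types}
Let $V\le N_\mu(Q)$ be an abelian minimal normal subloop. Then one of the following holds:
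\begin{enumerate}
\item[(i)] $V$ is nuclear, all $m_{x,y}=1$, and $t:Q\to\aut V$ is a homomorphism;
\item[(ii)] $V$ is one-dimensional over a field $F$, and $t_x=1+a\xi_x$, $m_{x,y}=1+b\xi_x\xi_y$, where $b\ne0$ and $\xi$ is a homomorphism of $Q$ onto an admissible set $X\ne\{0\}$ in $F$.
\end{enumerate}
\end{corollary}
\begin{proof}
If all $\nu_{x,y}$ vanish, (i) holds by (P3) and Lemma \ref{Lm:Basic}(iii). Otherwise $V$ is $Q$-perfect and $I=V$. The commutative ring $A$ of Proposition \ref{Pr:Linear} then acts faithfully and irreducibly on $V$, so it is a field.
\end{proof}

In case (ii) we call $V$ \emph{fractional}. In either case we put
\[
 C(V)=\{x\in Q;\;t_x=m_{x,x}=1\}.
\]
This is the kernel of $t$ in case (i) and of $\xi$ in case (ii). It is a normal subloop containing $V$, and $m_{c,x}=1$ for all $c\in C(V)$, $x\in Q$. We have $C(V)=Q$ if and only if $V\le Z(Q)$.

\section{Minimal normal subloops}\label{Sc:Minimal}

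\begin{lemma}\label{Lm:Nonabelian}
A non-abelian minimal normal subloop $V$ is nuclear. If all minimal normal subloops of $Q$ are non-abelian, then $Q$ is a group.
\end{lemma}
\begin{proof}
By (P4), $V$ is a perfect group with trivial center. Let $v$, $w$, $w'\in V$. The automorphisms $[L_v,R_w]$ and $R_{w,w'}$ fix $V$ pointwise, so they commute with all translations by elements of $V$. Hence $w\mapsto[L_v,R_w]$ is a homomorphism from $V$ to an abelian group, and it is trivial. On a coset $xV$ the groups $\langle L_v\rangle_{v\in V}$ and $\langle R_v\rangle_{v\in V}$ are thus transitive and commute. So both are regular there, and each is the centralizer of the other.

Let $\delta$ be an automorphism of $Q$ that is trivial on $V$ and on $Q/V$. It commutes with both groups. So on $xV$ it agrees with some $R_v$, and this $R_v$ commutes there with all $L_w$ and $R_w$. Then $R_{vT_w}=R_v^{T_w}=R_v$ on $xV$, which gives $v\in Z(V)=1$. Hence $\delta=1$.

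In particular $L_{v,w}=1$, that is, $(wv)x=w(vx)$. So $R_{v,x}$ is trivial on $V$ and on $Q/V$, and therefore $R_{v,x}=1$. Thus $V\le N_\mu(Q)$. Since $Z(V)=1$, Lemma \ref{Lm:Basic} shows that $V$ is nuclear and that $t:Q\to\aut V$ is a homomorphism, injective on $V$.

If every minimal normal subloop is non-abelian, the kernels of these homomorphisms intersect trivially, so $Q$ embeds in a group.
\end{proof}

For the rest of the paper, an abelian minimal normal subloop $V$ is written additively when convenient. It is an irreducible $H$-module, and we call the elements of the field $\End_H(V)$ \emph{scalars}. We denote by $D$ the group of automorphisms of $Q$ that are trivial on $V$ and on $Q/V$. A \emph{complement} to $V$ is a subloop that meets every coset of $V$ exactly once.

\begin{lemma}\label{Lm:Abelian}
Let $V$ be an abelian minimal normal subloop of exponent $p$.
\begin{enumerate}
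\item[(i)] $L_v\in O_p(\mlt Q)$ and $L_{v,w}=R_{v,w}=1$ for $v$, $w\in V$.
\item[(ii)] $T_x|_V$ and $L_{x,y}|_V$ depend only on the cosets $xV$ and $yV$.
\item[(iii)] An automorphism $k$ that is trivial on $Q/V$ acts on $V$ as a scalar. If this scalar is not $1$, the fixed points of $k$ form a complement to $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be the kernel of the action of $\mlt Q$ on $Q/V$, and let $K_0$ be the pointwise stabilizer of $V$ in $K$. The group $K_0$ commutes with all $R_v$, so it is semiregular on each coset of $V$. Hence it is a $p$-group. The group $K$ acts on $V$ by affine maps, and the elements acting as translations form a normal $p$-subgroup $K^*$ of $K$ that contains all $L_v$ and $R_v$. Thus $K^*\le O_p(K)\le O_p(\mlt Q)$.

The normal $p$-subgroup $O_p(\mlt Q)\cap H$ of $H$ acts trivially on $V$. It contains $L_vR_xL_v^{-1}R_x^{-1}$, so $(vw)x=v(wx)$. This says that $L_{w,v}=1$, and also that $R_{w,x}\in K_0$. Hence $R_{wx}\in K^*R_x$. Dually, $R_{v,w}=1$ and $L_{xw}\in K^*L_x$. So translations by congruent elements are congruent modulo $O_p(\mlt Q)$, and (i) and (ii) follow.

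By (ii), $T_x^k=T_{xk}$ and $L_{x,y}^k=L_{xk,yk}$ agree with $T_x$ and $L_{x,y}$ on $V$. So $\kappa=k|_V$ is a scalar. If $xk=xu$, then $(xv)k=x(u+v\kappa)$ by (i). When $\kappa\ne1$, there is exactly one fixed point in $xV$.
\end{proof}

\begin{proposition}\label{Pr:Minimal}
Every minimal normal subloop of $Q$ lies in $N_\mu(Q)$.
\end{proposition}
\begin{proof}
Let $Q$ be a counterexample of least order, with minimal normal subloop $V\not\le N_\mu(Q)$. By Lemma \ref{Lm:Nonabelian}, $V$ is abelian, say of exponent $p$.

We first arrange that $V$ has a complement. By Lemma \ref{Lm:Abelian}(ii), the subloop $\{(v,v);\;v\in V\}$ is normal in $\{(x,y)\in Q\times Q;\;xV=yV\}$. The quotient has order $|Q|$. In it, the image of $V\times V$ is minimal normal and is complemented by the image of the diagonal. If $(xv)y\ne x(vy)$, then the images of $(x,x)$, $(1,v)$, $(y,y)$ do not associate. So the quotient is again a counterexample, and we may assume that $V$ has a complement $S$ in $Q$.

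If there were a second minimal normal subloop $V_2$, we could embed $Q$ in $Q/V\times Q/V_2$ and get $V\le N_\mu(Q)$ from minimality. So every nontrivial normal subloop contains $V$. In particular $N_\mu(Q)=1$ and $S\ne1$. Let $U$ be a minimal normal subloop of $S$. By minimality, $U\le N_\mu(S)$. Let $H_S$ be generated by the $T_x$ and $L_{x,y}$ with $x$, $y\in S$. By Lemma \ref{Lm:Abelian}(ii), $H\le H_SD$, and $H_S$ is irreducible on $V$. We will show that $D$ fixes $U$ pointwise. Then $U$ is normal in $Q$, which is a contradiction.

By Lemma \ref{Lm:Abelian}(iii), a nontrivial automorphism fixing $S$ pointwise has no other fixed points. Let $1\ne u\in U$.

\emph{Step 1: For some $x\in S$, the set of fixed points of $R_{u,x}$ is $S$.} Otherwise $u\perp x$ for all $x\in S$. Then every $L_{u,y}$, $y\in Q$, fixes $S$, and it fixes $V$ by Lemma \ref{Lm:Abelian}(ii). So $u\in N_\mu(Q)=1$.

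\emph{Step 2: If $v\in V$, $x\in Q$ and $\zeta\in\Lambda_x$, then $v\zeta-v\perp x$.} Put $\alpha_{x,y}=L_xR_yL_{xy}^{-1}\in H$. By Lemma \ref{Lm:Abelian},
\begin{equation}\label{Eq:General}
 (xv)(yw)=(xy)(v\alpha_{x,y}+wL_{y,x})\qquad(v,\,w\in V).
\end{equation}
Since $x(vy)=(xy)\cdot vT_yL_{y,x}$, we get $yL_{v,x}=y\cdot v(T_y-\alpha_{x,y}L_{y,x}^{-1})$. The last factor is additive in $v$, and $L_{v\zeta,x}=L_{v,x}$ by \eqref{Eq:Key}. The claim follows.

\emph{Step 3: $L_{u^i,u^j}=1$ for all $i$, $j$.} Otherwise $\zeta=L_{u^i,u^j}$ has fixed point set $S$ and acts on $V$ as a scalar different from $1$. By Step 2, $v\perp u$ for all $v\in V$. So every $L_{v,y}$ fixes $u$, commutes with $\zeta$, and preserves $S$. As $L_{v,y}\in D$, it is trivial. This contradicts $V\not\le N_\mu(Q)$.

\emph{Step 4: If $\delta\in D$ and $u\delta=vu$ with $v\perp u$, then $v=1$.} By Step 3, $L_{u^{-1}}=L_u^{-1}$. Conjugating by $\delta$ gives $L_{(vu)^{-1}}=L_{vu}^{-1}$. Since $v^{-1}\perp u^{-1}$, we also have $L_{(vu)^{-1}}=L_{u^{-1}v^{-1}}=L_v^{-1}L_u^{-1}$. Hence $L_{vu}=L_uL_v$, so $v$ is fixed by every $R_{u,x}$. By Step 1, $v\in S\cap V=1$.

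\emph{Step 5: $\langle u\rangle V$ is the direct product of $\langle u\rangle$ and $V$.} For $w\in V$ we have $T_w\in D$ and $uT_w=vu$ with $v=wT_u^{-1}-w$. By Steps 2 and 4, $v=1$. So $T_u$ is trivial on $V$ for every $u\in U$. For $x$, $y\in\langle u\rangle$, (P1) gives $\alpha_{x,y}=T_yL_{y,x}$. Now use Step 3 and \eqref{Eq:General}.

If $U$ is not a $p$-group, then by (P4) it is generated by elements $u$ of order prime to $p$. By Step 5, such a $u$ is the only element of its order in $uV$, so $D$ fixes it.

Suppose that $U$ is a $p$-group. Let $M\le\mlt Q$ be generated by the translations by elements of $S$. The kernel of $M\to\mlt S$ consists of automorphisms fixing $S$, so it is central. The preimage of $O_p(\mlt S)$ is therefore a nilpotent normal subgroup of $M$. It contains $L_u$ by Lemma \ref{Lm:Abelian}(i), and $L_u^p=1$ by Step 3. Hence $L_u\in O_p(M)$. The $p$-group $O_p(M)\cap H$ is normalized by $H_S$, so it is trivial on $V$, and it contains $L_uR_xL_u^{-1}R_x^{-1}$ for $x\in S$. Thus $(uv)x=u(vx)$ for all $v\in V$, $x\in S$. So $L_{v,u}\in D$ fixes $S$, which means that $v\perp u$ for all $v\in V$. By Step 4, $D$ fixes $u$.
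\end{proof}

Corollary \ref{Cr:Types} therefore applies to every abelian minimal normal subloop.

\section{The nilpotent residual}\label{Sc:Residual}

The \emph{nilpotent residual} of $Q$ is the smallest normal subloop $E$ such that $Q/E$ is centrally nilpotent. It is $Q$-perfect, it lies in $Q'$, and its image in any quotient of $Q$ is the nilpotent residual of that quotient. We show that \S\ref{Sc:Middle} applies to $E$, and that $E$ has a centrally nilpotent supplement.

Let $V$ be an abelian minimal normal subloop. In the next two proofs $t_x$ and $m_{x,y}$ refer to $V$, and derivations take values in $V$. Suppose that $cV\in N_\mu(Q/V)$ and that $m_{x,c}=1$ for all $x$. Define $f(x,c,y)\in V$ by
\[
 x(cy)=(xc)(y\cdot f(x,c,y)).
\]
Writing $f=f(x,c,y)$ and using \eqref{Eq:Product}, we obtain
\begin{equation}\label{Eq:Three}
\begin{gathered}
 yL_{c,x}=y\cdot f,\qquad xR_{c,y}^{-1}=x\cdot f(t_ct_y)^{-1},\\
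 cR_yL_xR_y^{-1}L_x^{-1}=c\cdot ft_y^{-1}.
\end{gathered}
\end{equation}
In particular, $f$ is a derivation in $y$, and $f(t_ct_y)^{-1}$ is a derivation in $x$.

The next proof uses the familiar device of expanding a bi-affine map in two ways; compare \cite[Lemma 3.1]{Yi}.

\begin{lemma}\label{Lm:TwoWays}
Suppose that $V$ is nuclear and that the group $t(Q)$ is not abelian. If $cV\in N_\mu(Q/V)$, then $c\in N_\mu(Q)$.
\end{lemma}
\begin{proof}
Put $g(x,y)=f(x,c,y)$. Fix $x'$ and let $s_y=(t_ct_y)^{-1}t_{x'}(t_ct_y)$. By \eqref{Eq:Three},
\[
 g(xx',y)=g(x,y)s_y+g(x',y),\qquad g(x,yy')=g(x,y)t_{y'}+g(x,y').
\]
Expand $g(xx',yy')$ in both orders. Since $s_yt_{y'}=t_{y'}s_{yy'}$, all terms cancel except for $g(x,y')s_{y'}=g(x,y')s_{yy'}$. As $x'$ and $y$ vary, $s_{y'}s_{yy'}^{-1}$ runs through all commutators of $t(Q)$. So $g(x,y')$ is fixed by the nontrivial normal subgroup $t(Q)'$ of the irreducible group $t(Q)$. Hence $g=0$.
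\end{proof}

\begin{proposition}\label{Pr:Residual}
The nilpotent residual $E$ of $Q$ lies in $N_\mu(Q)$.
\end{proposition}
\begin{proof}
Let $Q$ be a counterexample of least order. As in Proposition \ref{Pr:Minimal}, $Q$ has a unique minimal normal subloop $V$. Then $V\le E$ and $E/V\le N_\mu(Q/V)$, and $V$ is abelian by Lemma \ref{Lm:Nonabelian}. By Corollary \ref{Cr:Types} and Lemma \ref{Lm:TwoWays}, $H$ acts on $V$ by scalars and $E\le Q'\le C(V)$. So $f(x,c,y)$ is defined for all $c\in E$, and we must show that it vanishes.

By \eqref{Eq:Three}, $f(x,c,y)$ is a derivation in $x$ and in $y$, and a homomorphism $E\to V$ in $c$. This homomorphism vanishes on $V$, since $V\le N_\mu(Q)$. Clearly
\begin{equation}\label{Eq:Equivariant}
 f(xh,ch,yh)=f(x,c,y)h\qquad(h\in H).
\end{equation}

Let $d$ be any derivation. For $c\in Q'\le C(V)$ we have $d(xc)=d(x)+d(c)$, and Lemma \ref{Lm:Derivation} gives $d(ch)=d(c)h$. We claim:
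\begin{equation}\label{Eq:Constant}
 \text{if $d$ vanishes on $E$, then $d(xh)=d(x)$ for all $x\in Q$, $h\in H$.}
\end{equation}
Since $xh\in xQ'$, it suffices to show that $d$ vanishes on $Q'$. If $V$ is central, then $d$ is a homomorphism and this is clear. Otherwise, a nonzero $d|_{Q'}$ would make $V$ isomorphic, as an $H$-module, to a minimal normal subloop of a quotient of $Q/E$. But such a subloop is central. This proves \eqref{Eq:Constant}.

Let $c$, $e\in E$. Applying $d(eh)=d(e)h$ to the last variable in \eqref{Eq:Equivariant}, we get
\begin{equation}\label{Eq:Two}
 f(xh,ch,e)=f(x,c,e).
\end{equation}
Let $E_0$ be the set of all $x\in E$ such that $f(x,c,e)=0$ for all $c$, $e\in E$. It is an intersection of kernels of homomorphisms that commute with $H$, so it is a normal subloop of $Q$. Let $h$ be $T_{c'}$ or $R_{z,c'}$, with $c'\in E$ and $z\in Q$. Then $h$ is trivial on $Q/E$. By Lemma \ref{Lm:Basic} applied to $E/V$, it is also trivial on $E/E'V$. So $f(xh,c,e)=f(x,c,e)$ by \eqref{Eq:Two}, and hence $xh\in xE_0$ for all $x$. Modulo $E_0$, the element $c'$ thus commutes with everything and lies in the right nucleus, so it is central. Since $E$ is $Q$-perfect, $E_0=E$.

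Now \eqref{Eq:Constant} applies to $x\mapsto f(x,c,e)$. By \eqref{Eq:Two}, the homomorphism $c\mapsto f(x,c,e)$ is constant on $H$-orbits, so it is zero. This means that $x(ce)=(xc)e$. Taking inverses, we also get $f(e,c,y)=0$ for all $y\in Q$. Hence \eqref{Eq:Constant} applies to both outer variables of $f$, and \eqref{Eq:Equivariant} becomes
\[
 f(x,ch,y)=f(x,c,y)h .
\]
If $V$ is central, then $f=0$ because $E$ is $Q$-perfect. Otherwise, \eqref{Eq:Key} shows that $f(x,c,y)$ is fixed by the scalars $t_x$ and $m_{x,x}$. So $c\perp x$ whenever $x\notin C(V)$. These elements $x$ generate $Q$, and again $f=0$.
\end{proof}

\begin{proposition}\label{Pr:Supplement}
There is a centrally nilpotent subloop $S$ with $Q=SE$.
\end{proposition}
\begin{proof}
If $Q_1$ is a subloop with $Q_1E=Q$, then the nilpotent residual of $Q_1$ lies in $E$. By induction, it therefore suffices to find a proper such $Q_1$ when $E\ne1$. For this we may pass to a smallest quotient of $Q$ that is not centrally nilpotent. So assume that $E=V$ is the unique minimal normal subloop. It is not central. If $V$ is non-abelian, then $Q$ is a group by Lemma \ref{Lm:Nonabelian}, and the normalizer of a nontrivial Sylow subgroup of $V$ will do.

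Let $V$ be abelian of exponent $p$, and choose $z\notin V$ with $zV\in Z(Q/V)$. The mappings $T_z$ and $L_{z,z}$ are trivial on $Q/V$. If one of them is nontrivial on $V$, Lemma \ref{Lm:Abelian}(iii) gives a complement to $V$. So suppose that $z\in C(V)$. We derive a contradiction.

By \eqref{Eq:Product}, the normal subloop $Y=\langle z\rangle V$ is an abelian group. Let $d$ be the derivation belonging to an element of $D$. It is constant on the cosets of $V$, and $zh\in zV$ for $h\in H$. By Lemma \ref{Lm:Derivation}, $d(z)$ is fixed by $H$, so $d(z)=0$. Hence $H$ acts on $Y$ through $H/(H\cap D)$. By Lemma \ref{Lm:Abelian}(iii), this group is a central extension of $\inn{Q/V}$.

The group $\inn{Q/V}$ is nilpotent, by the usual argument for stability groups. Indeed, let $(Z_j)$ be the upper central series of $Q/V$, with $Z_j=1$ for $j\le0$. Let $\Sigma_i$ consist of the automorphisms that are trivial on all $Z_j/Z_{j-i}$. Then $\inn{Q/V}\le\Sigma_1$. Take $\sigma\in\Sigma_i$, $\rho\in\Sigma_1$ and $x\in Z_j$, and write $x\sigma=xc$, $x\rho=xc'$. Modulo $Z_{j-i-1}$, the element $c$ is central and fixed by $\rho$, and $c'$ is fixed by $\sigma$. So $x\sigma\rho\equiv(xc')c\equiv(xc)c'\equiv x\rho\sigma$, and $[\Sigma_i,\Sigma_1]\le\Sigma_{i+1}$.

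Thus $H|_Y$ is nilpotent. Its normal Hall $p'$-subgroup $H_0$ is trivial on $Y/V$. It is nontrivial on $V$, since $V$ is irreducible and not central, so it fixes no nonzero element of $V$. By coprime action, the fixed points of $H_0$ in $Y$ form an $H$-invariant complement to $V$ in $Y$. This contradicts the uniqueness of $V$.
\end{proof}

\section{The decomposition}\label{Sc:Decomposition}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
Automorphic loops form a variety, so the conditions are sufficient by Proposition \ref{Pr:Fractional}.

Conversely, let $Q$ be automorphic with nilpotent residual $E$. By Propositions \ref{Pr:Residual} and \ref{Pr:Supplement}, $E\le N_\mu(Q)$ and $Q=SE$ with $S$ centrally nilpotent. Let $I$, $A$, $a$, $b$, $\xi$, $\beta$, $X$ be as in Proposition \ref{Pr:Linear}. We will enlarge $I$ so that the values of $\beta$ can be divided by $b$.

\emph{The fractional loop.} Choose $n\ge1$ such that $b^n$ is idempotent. Put
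\[
 \hat A=A[\varepsilon]/(\varepsilon^{n+1}),\qquad \hat b=b+\varepsilon,\qquad \hat I=I\otimes_A\hat A .
\]
Then $\hat b$ divides $\varepsilon^n$. Indeed, $\hat b$ is a unit in the factor $b^n\hat A$, while in the factor $(1-b^n)\hat A$ we have $\varepsilon^n=\varepsilon^n-(-b)^n$. Write $x\mapsto\bar x$ for the reduction $\hat A\to A$. Its kernel is nilpotent, so the preimage $\hat X$ of $X$ is admissible for the parameters $a$, $\hat b$. Let $P=\hat X\ltimes\hat I$ be the resulting fractional loop.

\emph{A cover of $Q$.} Define
\[
 \tilde S=\{(s,x)\in S\times\hat X;\;\bar x=\xi_s\},\qquad
 \tilde E=\{(e,u)\in E\times\hat I;\;u\hat b=(e\beta)\varepsilon^n\}.
\]
Then $\tilde S$ is a loop and $\tilde E$ is a group. For $\sigma=(s,x)$ and $\sigma'=(s',x')$ in $\tilde S$, put
\[
 \tilde t_\sigma=(t_s,\,1+ax),\qquad \tilde m_{\sigma,\sigma'}=(m_{s,s'},\,1+\hat bxx').
\]
These automorphisms of $E\times\hat I$ preserve $\tilde E$, because $\beta$ commutes with $H$ and $\hat A$ acts on $I\varepsilon^n$ through $A$. Let $\tilde Q$ be the set $\tilde S\times\tilde E$ with multiplication
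\[
 (\sigma,\eta)(\sigma',\eta')=\bigl(\sigma\sigma',\ (\eta\tilde t_{\sigma'}\cdot\eta')\tilde m_{\sigma,\sigma'}^{-1}\bigr).
\]
This is a loop. By \eqref{Eq:Product} and \eqref{Eq:Fractional}, sending $((s,x),(e,u))$ to $se$, to $(x,u)$ and to $s$ defines homomorphisms from $\tilde Q$ to $Q$, to $P$ and to $S$. The first is onto, since $Q=SE$ and $\hat b$ divides $\varepsilon^n$.

\emph{The group.} Let $\Delta=\{(i,i\varepsilon^n);\;i\in I\}$. Since $\beta|_I=b$, this is a subgroup of $\tilde E$. It is central, and invariant under all $\tilde t_\sigma$ and $\tilde m_{\sigma,\sigma'}$. Let $\eta=(e,u)\in\tilde E$ and put $i=e\nu_{s,s'}=e\beta\xi_s\xi_{s'}$. Then $u\hat bxx'=i\varepsilon^n$. By Lemma \ref{Lm:Basic}(iii) and \eqref{Eq:Mu},
\[
 \eta\tilde m_{\sigma,\sigma'}=\eta\cdot(i,i\varepsilon^n),\qquad
 \eta\tilde t_{\sigma\sigma'}\tilde m_{\sigma,\sigma'}=\eta\tilde t_\sigma\tilde t_{\sigma'}\cdot(i,i\varepsilon^n).
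\]
So on $W=\tilde E/\Delta$ every $\tilde m_{\sigma,\sigma'}$ is trivial, and $\sigma\mapsto\tilde t_\sigma|_W$ is a homomorphism. Therefore $(\sigma,\eta)\mapsto(\tilde t_\sigma|_W,\eta\Delta)$ is a homomorphism from $\tilde Q$ to the finite group $G=\aut W\ltimes W$.

The combined homomorphism $\tilde Q\to G\times P\times S$ is injective. Indeed, the last two components determine $s$, $x$ and $u$, and then the coset $(e,u)\Delta$ determines $e$. Hence $Q$ is a section of $G\times P\times S$.

\emph{Trivial center.} Let $Y$ be the kernel of $\tilde Q\to G\times P$. It maps injectively into $S$. Let $Y_j$ be the preimage in $Y$ of the $j$th term of the upper central series of $S$. Then $Y_0=1$, and $Y_j/Y_{j-1}$ is central in $\tilde Q/Y_{j-1}$. If $Z(Q)=1$, it follows by induction on $j$ that every $Y_j$ has trivial image in $Q$. So $Q$ is a homomorphic image of $\tilde Q/Y\le G\times P$.
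\end{proof}

\begin{remark}\label{Rm:Sharp}
All three factors are needed. Sections of $P\times S$ are solvable. By the last paragraph of the proof, centerless sections of $G\times S$ are groups, whereas the non-associative automorphic loop of order $6$ has trivial center. Finally, every section $Q$ of $G\times P$ satisfies $Q'\le N_\mu(Q)$, by the formula for $L_{(y,v),(z,w)}$ in Proposition \ref{Pr:Fractional}. This fails in commutative Moufang loops of nilpotency class $3$.
\end{remark}

\begin{lemma}\label{Lm:Split}
Let $V$ be an abelian minimal normal subloop with a complement $S$. Then $S\cap C(V)$ is normal in $Q$. The quotient is a group if $V$ is nuclear, and it is the loop $X\ltimes F$ if $V$ is fractional.
\end{lemma}
\begin{proof}
By \eqref{Eq:Product} and Corollary \ref{Cr:Types}, sending $sv$ to $(t_s,v)$, respectively to $(\xi_s,v)$, is a homomorphism onto $t(Q)\ltimes V$, respectively onto $X\ltimes V$. Its kernel is $S\cap C(V)$.
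\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Primitive}]
Let $S$ be the given maximal subloop. By Lemma \ref{Lm:Nonabelian}, we may assume that $Q$ has an abelian minimal normal subloop $V$. Then $Q=SV$. By Lemma \ref{Lm:Abelian}(ii), $S\cap V$ is $H$-invariant, and hence trivial. Now apply Lemma \ref{Lm:Split}.
\end{proof}

\section{Sylow subloops}\label{Sc:Sylow}

\begin{lemma}\label{Lm:Central}
Let $V\le Z(Q)$ have order coprime to $n=|Q/V|$. Then $Q=V\times Q_0$, where $Q_0$ consists of the elements of order coprime to $|V|$.
\end{lemma}
\begin{proof}
We imitate the transfer. Choose a representative $r(c)$ in each coset $c\in Q/V$. For $g\in\mlt Q$ write $r(c)g=r(cg)v_c(g)$ with $v_c(g)\in V$, and put $\theta(g)=\sum_cv_c(g)$. Every $g$ commutes with the translations by elements of $V$. Hence $\theta:\mlt Q\to V$ is a homomorphism, and it does not depend on the representatives.

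Put $\chi(x)=\theta(R_x)$. Then $\chi(xv)=\chi(x)+nv$ for $v\in V$, and $\chi(xh)=\theta(R_x^h)=\chi(x)$ for $h\in H$. So $Q_0=\chi^{-1}(0)$ is an $H$-invariant set of representatives. Computing $\theta$ with these representatives gives $\theta(H)=0$. Since $R_{x,y}\in H$, it follows that $\chi$ is a homomorphism. Its kernel $Q_0$ is a normal complement to $V$. The order of an element of $Q_0$ divides $n$, by (P4) and induction along a chief series, and the description of $Q_0$ follows.
\end{proof}

\begin{proposition}\label{Pr:Complement}
Let $V$ be a normal subloop that is an abelian $p$-group, and suppose that $p$ does not divide $|Q/V|$. Then $V$ has complements, they are conjugate, and their number divides $|V|$. If $|Q/V|$ is a power of a prime $q$, this number is congruent to $\pm1$ modulo $q$.
\end{proposition}
\begin{proof}
We use induction on $|Q|$. Suppose that $1<V_1<V$ with $V_1$ normal in $Q$. To choose a complement to $V$ is to choose a complement $Q_1/V_1$ to $V/V_1$ in $Q/V_1$, and then a complement to $V_1$ in $Q_1$. So all claims follow by induction. We may thus assume that $V$ is minimal normal. By Lemma \ref{Lm:Central}, we may also assume that it is not central.

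The subloop $V$ is central in $C(V)$, so $C(V)=V\times C_0$ by Lemma \ref{Lm:Central}. Here $C_0$ is characteristic in $C(V)$, and hence normal in $Q$. It lies in every complement $S$, because $SC_0$ has order prime to $p$. Factoring out $C_0$, we may assume that $C(V)=V$. Then $Q/V$ is a nontrivial group, isomorphic to $t(Q)$ or to $X$.

If $Q/V$ is not abelian, then $V$ is nuclear, and $Q$ is a group by Lemma \ref{Lm:TwoWays}. By the Schur--Zassenhaus theorem, complements exist and are conjugate. There are $|V|$ of them, since $Q/V$ has no nonzero fixed point on $V$.

Let $Q/V$ be abelian, and fix $w\notin V$. For $x\in wV$ put $k_x=T_x$ if $t_w\ne1$, and $k_x=L_{x,x}$ otherwise. Then $k_x$ is trivial on $Q/V$ and acts on $V$ as a scalar different from $1$. By Lemma \ref{Lm:Abelian}(iii), its fixed points form a complement $S_x$, which contains $x$. Any complement containing $x$ is an abelian group, so it is fixed by $k_x$ and equals $S_x$. Hence there are exactly $|V|$ complements. By Lemma \ref{Lm:Basic},
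\[
 wT_v=w\cdot v(1-t_w),\qquad wR_{w,v}=w\cdot v\nu_{w,w}t_w^{-1}\qquad(v\in V).
\]
One of the scalars $1-t_w$, $\nu_{w,w}$ is nonzero. So $wV$ lies in one $H$-orbit, and the complements are conjugate.

Finally, let $Q/V$ be a $q$-group. If $V$ is nuclear, then $|V|\equiv1\pmod q$, since $0$ is the only fixed point of $t(Q)$. If $V$ is fractional, then $q$ divides $|V|-1$ or $|V|+1$, by Remark \ref{Rm:Field}.
\end{proof}

For a set $\pi$ of primes, a \emph{$\pi$-subloop} is a subloop whose order has all its prime divisors in $\pi$.

\begin{theorem}\label{Th:Pi}
Let $N$ be the largest solvable normal subloop of $Q$. Then $Q/N$ is a group. For every set $\pi$ of primes, $S\mapsto SN/N$ induces a bijection from the conjugacy classes of maximal $\pi$-subloops of $Q$ to the conjugacy classes of maximal $\pi$-subgroups of $Q/N$. This bijection preserves the $\pi$-part of the index.
\end{theorem}
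\begin{proof}
The loop $Q/N$ has no abelian minimal normal subloop, so it is a group by Lemma \ref{Lm:Nonabelian}. By induction, it suffices to prove the remaining claims with $N$ replaced by an abelian minimal normal subloop $V$, say of exponent $p$. If $p\in\pi$, every maximal $\pi$-subloop contains $V$, and the claims are clear.

Let $p\notin\pi$. Apply Proposition \ref{Pr:Complement} to the preimage of a $\pi$-subloop of $Q/V$. It shows that this subloop is the image of a $\pi$-subloop of $Q$, of the same order and unique up to conjugacy. Suppose that $S$, $S_1$ are $\pi$-subloops with $SV\le S_1V$. Then $S$ and $S_1\cap SV$ are complements to $V$ in $SV$, so $S$ lies in a conjugate of $S_1$. Hence $S$ is maximal if and only if $SV/V$ is.
\end{proof}

In particular, the existence, conjugacy and containment statements of Hall's theorem hold in $Q$ exactly when they hold in the group $Q/N$.

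\begin{proof}[Proof of Theorem \ref{Th:Sylow}]
Containment and conjugacy follow from Theorem \ref{Th:Pi} with $\pi=\{p\}$. Let $n_p(Q)$ be the number of subloops of order $p^k$. If $Q$ has no abelian minimal normal subloop, it is a group and Sylow's theorem applies. Otherwise let $V$ be one. If $V$ is a $p$-group, then $n_p(Q)=n_p(Q/V)$. If not, then $n_p(Q)$ is $n_p(Q/V)$ times the number of complements to $V$ in the preimage of a Sylow $p$-subloop of $Q/V$. We are done by Proposition \ref{Pr:Complement} and induction.
\end{proof}

\section{Automorphic loops of given order}\label{Sc:Orders}

We now prove Theorem \ref{Th:Orders}, using the notation of Remark \ref{Rm:Field}. Recall that automorphic loops of odd order are solvable, and that those of prime or prime square order are groups \cite{KKPV}.

\subsection{Order $pq$}

Let $Q$ be non-associative of order $pq$, and let $V$ be a minimal normal subloop. It has prime order. It is not central by Lemma \ref{Lm:Central}, so $C(V)=V$. By Proposition \ref{Pr:Complement} and Lemma \ref{Lm:Split}, $Q\cong X\ltimes F$ with $b\ne0$ and $|F|=|V|$. Since $|X|$ divides $|F|\pm1$, we have $|F|=p$ and $|X|=q$, and $q$ divides $p^2-1$.

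Conversely, suppose that $q$ divides $p^2-1$. Then $q$ divides exactly one of $p-1$, $p+1$. This determines the algebra $B$, the cyclic group $\Gamma$, and its subgroup $X$ of order $q$. It remains to choose $[\omega]\in\Gamma\setminus X$.

An isomorphism between two of these loops preserves the normal subloop of order $p$ and the scalars $t_x$, $m_{x,x}$ on it. So if it takes the coset indexed by $x\ne0$ to the coset indexed by $x'$, then $ax=a'x'$ and $bx^2=b'x'^2$. In that case $x\omega\mapsto x'\omega'$ defines an automorphism of $B$. Conversely, automorphisms of $B$ induce isomorphisms of loops. The only nontrivial automorphism of $B$ inverts $\Gamma$, and it has one fixed point in $\Gamma\setminus X$. Hence there are $(|\Gamma|-q+1)/2$ non-associative loops. We add two groups if $|\Gamma|=p-1$ and one group if $|\Gamma|=p+1$. In both cases the total is $(p-q+4)/2$, which proves (i). The same number counts the right Bol loops of order $pq$ \cite{KNV}.

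\subsection{Order $p^3$}

Let $|Q|=p^3$ and $Z(Q)=1$, and let $V$ be a minimal normal subloop. It is abelian by (P4). It is not nuclear, since a $p$-group $t(Q)$ would fix a nonzero element of $V$. So $V$ is fractional, and $X$ is a nontrivial proper $p$-subgroup of $\Gamma$. This forces $B=F[\eta]$, $|F|=p^2$, $|X|=p$ and $C(V)=V$. For $x\notin V$, the fixed points of $L_{x,x}$ form a complement to $V$. Hence $Q\cong X\ltimes F$ by Lemma \ref{Lm:Split}.

After rescaling, $\omega=1+\eta$, so that $a=2$ and $b=-1$. The subgroup $X$ of $\Gamma$ is $\{[1+c\eta];\;c\in W\}$, where $W\le(F,+)$ has order $p$ and does not contain $1$. The map $(c,u)\mapsto(c/(1-c),u/(1-c))$ is an isomorphism onto $X\ltimes F$ from the loop on $W\times F$ with multiplication
\[
 (c,u)(c',v)=(c+c',\,u(1+c')+v(1-c)).
\]
These are the loops of order $p^3$ in \cite{GRV}, and they have trivial center. By \cite[Theorem 4.1]{GRV}, they fall into $(p+1)/2$ isomorphism classes for odd $p$, and into one class for $p=2$. This proves (ii).

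\subsection{Orders of non-associative loops}

Suppose that $n$ fails the condition in (iii). It suffices to find a non-associative automorphic loop whose order divides $n$. If $p^3$ divides $n$, use (ii). Otherwise there are a prime power $r>1$ and a prime $q$, both dividing $n$, with $q\mid r^2-1$. If $rq$ is even, then $2p$ divides $n$ for some odd prime $p$, and we use a non-associative dihedral loop of order $2p$ \cite{KKPV}. If $rq$ is odd, take $|F|=r$ and choose $B$ so that $q$ divides $|\Gamma|=r\pm1$. As $|\Gamma|$ is even, its subgroup of order $q$ is proper. Remark \ref{Rm:Field} then gives a non-associative loop of order $rq$.

Conversely, let $n$ satisfy the condition and let $|Q|=n$. If $n$ is even, then $n\in\{2,4\}$ and $Q$ is a group. So let $n$ be odd. Let $V$ be a minimal normal subloop of a quotient of $Q$. Then $|V|=r$, where $r$ is $p$ or $p^2$ for some prime $p$.

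If $V$ is fractional, then $|X|$ divides $n$ and so is coprime to $r^2-1$. Thus $|\Gamma|=r$ and $X$ is a nontrivial proper subgroup of $\Gamma$, which forces $p^3\mid n$. So $V$ is nuclear. Every prime divisor of $|\aut V|$ other than $p$ divides $r^2-1$. Hence the image of $t$ is a $p$-group, and $V$ is central.

It follows that $Q$ is centrally nilpotent. By Lemma \ref{Lm:Central} and induction, $Q$ is a direct product of loops of prime power order. Each factor has order $p$ or $p^2$ and is therefore a group. This proves (iii).

\end{document}
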